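\documentclass[a4paper]{amsart}

\usepackage{amssymb}

\newcommand{\cc}{\mathbb C}
\newcommand{\rr}{\mathbb R}
\newcommand{\z}{\mathbb Z}
\newcommand{\zz}{\z/2}
\newcommand{\pp}{\mathbb P}
\newcommand{\oo}{\mathcal O}
\newcommand{\xr}{X(\rr)}
\newcommand{\yr}{Y(\rr)}
\newcommand{\yc}{Y(\cc)}
\newcommand{\pic}{\operatorname{Pic}}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defin}[equation]{Definition}

\begin{document}

\title[Ruled surfaces and the sphere]{Regular maps from real ruled surfaces to the sphere: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Mangolte describes the smooth maps from a geometrically ruled, geometrically irrational real surface to the 2-sphere that are $\mathcal C^\infty$ limits of regular maps.

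We give a short proof of it. All the obstructions are obtained at once, by carrying one hemisphere of a fiber around a real circle of the base.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a smooth projective surface over $\rr$. We write $X_\cc$ for its complexification and $\sigma$ for complex conjugation. A map from the real locus $\xr$ to the unit sphere $S^2\subset\rr^3$ is \emph{regular} if its three coordinates are rational functions on $X$ defined at every real point. The approximation problem asks for the closure of the set of regular maps in $\mathcal C^\infty(\xr,S^2)$, for the $\mathcal C^\infty$ topology.

The answer is due to Bochnak and Kucharz \cite{BK87a,BK87b} when $X$ is rational over $\rr$, and to Joglar-Prieto and Mangolte \cite{JM} when $X$ is \emph{$\cc$-rational}, that is, when $X_\cc$ is rational. Mangolte \cite{Ma} then settled the remaining surfaces of negative Kodaira dimension. His theorem is the subject of this note.

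\bigskip
By a \emph{ruling} we mean a morphism $\rho\colon X\to B$ over $\rr$, onto a smooth projective curve, whose general complex fiber is isomorphic to $\pp^1_\cc$. If $X$ has negative Kodaira dimension and is not $\cc$-rational, its Albanese fibration is a ruling, and it has no other. Given a ruling, let $T$ be the set of components of $\xr$ that are tori. Let $K'$ be the set of components that are Klein bottles and are mapped by $\rho$ onto a component of $B(\rr)$.

\begin{theo}\label{theo:main}
Let $X$ be a real surface with a ruling $\rho\colon X\to B$; for instance, any $\cc$-ruled surface that is not $\cc$-rational. For a smooth map $f\colon\xr\to S^2$, the following are equivalent:
\begin{enumerate}
\item $f$ is a $\mathcal C^\infty$ limit of regular maps;
\item the homotopy class of $f$ contains a regular map;
\item $f$ has degree $0$ on every $M\in T$, and has the same degree modulo $2$ on all $M\in K'$.
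\end{enumerate}
\end{theo}

When $B$ has positive genus, this is \cite[Theorem~1.1]{Ma}. The genus plays no role below.

\bigskip
As in \cite{Ma}, a standard criterion reduces the problem to finding the degrees that an algebraic line bundle on $X_\cc$ can have on the components of $\xr$. The original proof, the only one we know of, finds them on generators of the N\'eron--Severi group of a minimal conic bundle $Y$. For the tori it uses a formula for the canonical class, together with a comparison of Chern and Stiefel--Whitney classes. For the Klein bottles it uses the birational normal form $x^2+y^2=g(z)$ from \cite{Si}, and follows a section through a chain of elementary transformations.

We replace all of these steps by one observation (Lemma~\ref{lem:key}). The real circle of a fiber $F$ cuts it into two hemispheres. When a hemisphere travels once around a circle of $B(\rr)$, it comes back either to itself or to the other one. In the first case its boundary sweeps out a torus which bounds in $\yc$. In the second case it sweeps out a Klein bottle which is homologous to $F$ modulo~$2$. The degree of \emph{every} line bundle on such a component can be read off from this.

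\bigskip
The other ingredients are not new. The criterion of Section~\ref{sec:sphere} is due to Bochnak, Buchner and Kucharz; see \cite{BK87a,BBK} and \cite[Chapter~13]{BCR}. The structure of real conic bundles goes back to Comessatti; see \cite{Si,Ko}. The choice of curves that realize the admissible degrees (real exceptional curves, components of singular fibers, and a section) is Mangolte's. The idea of showing that a real locus fibered in circles bounds in its complexification appears in the work of Ozan \cite{Oz99,Oz01}, which is the closest antecedent we know for the torus case of Lemma~\ref{lem:key}. We prove what we need of these results, so that the argument rests only on textbook facts.

\medskip
\paragraph{\textbf{Convention.}}
Real surfaces are smooth, projective and geometrically irreducible. Their real locus is assumed nonempty, and is therefore Zariski dense. Components of a real locus are its connected components in the Euclidean topology.

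\section{Line bundles and maps to the sphere}\label{sec:sphere}

Let $M$ be a component of $\xr$. If $M$ is orientable, orient it and put $\z_M=\z$; otherwise put $\z_M=\zz$. A smooth complex line bundle $L$ on $M$ is classified by its degree
$$
\deg_M L=\langle c_1(L),[M]\rangle\in\z_M\cong H^2(M,\z)\;,
$$
which counts the zeros of a transverse section, with signs or modulo $2$. For a line bundle on $\xr$ or on $X_\cc$, put $\deg L=(\deg_M L)_M$, and consider the subgroup
$$
A(X)=\{\deg L \mid L\in\pic(X_\cc)\}\subset\bigoplus_M\z_M\;.
$$
It is usually denoted by $H^2_{\cc\text{-alg}}(\xr,\z)$. We write $e_M$ for the vector with entry $1$ at $M$ and $0$ elsewhere.

Identify $\pp^1(\cc)$ with $S^2\subset\cc\times\rr$ by the mutually inverse maps
$$
[z:w]\mapsto\frac{(2z\bar w,\ |z|^2-|w|^2)}{|z|^2+|w|^2}\;,\qquad
(\zeta,c)\mapsto[\zeta:1-c]=[1+c:\bar\zeta\,]\;.
$$
These formulas show that $f\colon\xr\to S^2$ is regular exactly when it is the restriction of a rational map $X_\cc\dashrightarrow\pp^1_\cc$ defined at every real point. For any smooth $f$, the vector $\deg f$ of its degrees on the components equals $\deg f^*\oo(1)$.

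\begin{prop}\label{prop:crit}
For any real surface $X$, each of the conditions (1) and (2) of Theorem~\ref{theo:main} is equivalent to $\deg f\in A(X)$.
\end{prop}

\begin{proof}
Nearby maps are homotopic, so (1) implies (2).

Assume (2). A regular map homotopic to $f$ extends to a morphism $\varphi$ from a Zariski open subset of $X_\cc$ containing $\xr$ to $\pp^1_\cc$. Since $X_\cc$ is smooth, $\varphi^*\oo(1)$ extends to $X_\cc$. Hence $\deg f\in A(X)$.

Finally, assume that $\deg f=\deg L$ with $L\in\pic(X_\cc)$. Then $f^*\oo(1)$ is smoothly isomorphic to $L|_{\xr}$, so $f=[s_0:s_1]$ for two smooth sections of $L|_{\xr}$ with no common zero. Embed $X$ in a real projective space and remove the quadric $\sum x_k^2=0$. What remains is an affine variety $U$ containing $\xr$, so $L|_{U_\cc}$ is generated by finitely many algebraic sections $g_k$. By a partition of unity, $s_j=\sum_k a_{jk}g_k$ with smooth functions $a_{jk}\colon\xr\to\cc$. By the Weierstrass theorem, the $a_{jk}$ are $\mathcal C^\infty$ limits of complex polynomials in the affine coordinates of $U$. We obtain algebraic sections $s'_j$ arbitrarily close to $s_j$ on the compact set $\xr$. Once they are close enough, they have no common zero there, and the maps $[s_0':s_1']$ are regular and tend to $f$. This is (1).
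\end{proof}

\section{Blow-ups and degrees}\label{sec:blow}

By a \emph{blow-up} we mean the blow-up of a real surface at a real point or at a pair of conjugate nonreal points. The first kind replaces one component of the real locus by its connected sum with $\pp^2(\rr)$. The second kind is an isomorphism near the real locus. So if $\pi\colon X\to Y$ is a composition of blow-ups, $M\mapsto\pi(M)$ is a bijection from the components of $\xr$ to those of $\yr$.

\begin{lem}\label{lem:blow}
Let $\pi\colon X\to Y$ be a composition of blow-ups, and $M$ a component of $\xr$.
\begin{enumerate}
\item[(a)] If $e_{\pi(M)}\in A(Y)$, then $e_M\in A(X)$.
\item[(b)] If $M$ meets the exceptional locus of $\pi$, then $M$ is nonorientable, $\chi(M)<\chi(\pi(M))$, and $e_M\in A(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For each component $N$ of $\xr$, either $N\to\pi(N)$ is a diffeomorphism, or $N$ is nonorientable and this map has degree $1$ modulo $2$. So $\deg L=e_{\pi(M)}$ implies $\deg\pi^*L=\pm e_M$.

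(b) At some stage a real point $p$ of the image of $M$ is blown up, which gives the first two claims. For the third, (a) allows us to assume that $\pi$ is this single blow-up. Let $E$ be its exceptional curve, and let $u,v$ be real local coordinates centered at $p$. In the two charts $v=ua$ and $u=vb$ of the blow-up,
$$
u+iv=u(1+ia)=v(b+i)\;,
$$
so $u+iv$ is a local equation of $E$ at each of its real points. On $\xr$, the canonical section of $\oo(E)$ therefore vanishes only along $E(\rr)$, and equals $u+iv$ in a suitable trivialization over the preimage of a small disc around $p$. Replace it there by $u+iv-\varepsilon\lambda(u,v)$, where $\lambda$ is a bump function supported in the disc and equal to $1$ near $p$. For small $\varepsilon>0$, the new section has a single zero, at $(u,v)=(\varepsilon,0)$, and this zero is transverse. Thus $\deg\oo(E)=e_M$.
\end{proof}

\section{Components of real conic bundles}\label{sec:conic}

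\begin{defin}
A ruling is a \emph{minimal conic bundle} if each singular complex fiber has the form $E+\sigma E$, where $E$ and $\sigma E$ are smooth rational curves meeting transversally at one point. We call this point a \emph{node}.
\end{defin}

A node is real, and is the only real point of its fiber.

\begin{lem}\label{lem:min}
Every ruling $X\to B$ factors as a composition of blow-ups $X\to Y$ followed by a minimal conic bundle $Y\to B$.
\end{lem}

\begin{proof}
We recall the classical argument. Any singular fiber $F$ of a ruling contains a $(-1)$-curve $E$ \cite[Chapter~III]{Be}. If $\sigma E$ equals $E$ or is disjoint from it, contract $E\cup\sigma E$ over $\rr$. This lowers the Picard number, so after finitely many steps no such contraction remains. Then $\sigma E$ is another component of $F$, and $(E+\sigma E)^2=2(E\cdot\sigma E-1)\geq0$. By Zariski's lemma \cite[III.8.2]{BHPV}, a divisor supported in $F$ has negative square unless it is a rational multiple of $F$, in which case its square is zero. Hence $E\cdot\sigma E=1$ and $F=m(E+\sigma E)$. The canonical class has degree $-2$ on both $F$ and $E+\sigma E$, so $m=1$.
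\end{proof}

In the next two lemmas, $\rho\colon Y\to B$ is a minimal conic bundle and $M$ is a component of $\yr$. The critical points of $\rho\colon M\to B(\rr)$ are the nodes lying on $M$.

\begin{lem}\label{lem:node}
If $M$ contains a node, then $M$ is a sphere, $\rho(M)$ is an arc, and $e_M\in A(Y)$.
\end{lem}

\begin{proof}
Let $p\in M$ be the node of $E+\sigma E$. Write a local equation of $E$ at $p$ as $u+iv$, with $u,v$ defined over $\rr$. Then $u-iv$ is an equation of $\sigma E$, so $u,v$ are local coordinates by transversality. On $\yr$, the canonical section of $\oo(E)$ thus has $p$ as its only zero, and this zero is transverse. Hence $\deg\oo(E)=\pm e_M$.

In a local coordinate on $B(\rr)$, we have $\rho=(u^2+v^2)h$ with $h(p)\neq0$, so $p$ is a nondegenerate extremum. Since $M$ is compact and has no other point in the fiber of $p$, the set $\rho(M)$ lies locally on one side of $\rho(p)$. It is therefore a closed arc with $\rho(p)$ as an end. This holds for every node on $M$, so $\rho|_M$ has just two critical points, its maximum and its minimum. By Reeb's theorem \cite[Theorem~4.1]{Mi}, $M$ is a sphere.
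\end{proof}

\begin{lem}\label{lem:key}
If $M$ contains no node, then $\rho(M)$ is a component of $B(\rr)$, and one of the following holds, where $[F]$ is the class of a complex fiber:
\begin{enumerate}
\item[(a)] $M$ is a torus, and $[M]=0$ in $H_2(\yc,\z)$;
\item[(b)] $M$ is a Klein bottle, and $[M]=[F]$ in $H_2(\yc,\zz)$.
\end{enumerate}
\end{lem}

\begin{proof}
As $\rho|_M$ is a submersion, $C=\rho(M)$ is open and closed in $B(\rr)$. Identify this circle with $\rr/\z$. Each fiber over $C$ has a real point on $M$, which is not a node. So the fiber is smooth and isomorphic to $\pp^1_\rr$, and its real circle, being connected, lies in $M$. Thus $W=\rho^{-1}(C)\subset\yc$ is a closed $3$-manifold, $W\to C$ is a submersion, and $M$ is the fixed locus of $\sigma$ in $W$.

Lift the unit vector field of $C$ to $W$, and average the lift under $\sigma$. The resulting flow $\varphi_s$ commutes with $\sigma$, so it preserves $M$. It sends fibers to fibers, and by continuity it respects their complex orientations. Let $F$ be the fiber over $0$. Its real circle cuts it into two closed hemispheres $D$ and $D'$, which induce opposite orientations on that circle. Consider
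$$
\Phi\colon D\times[0,1]\longrightarrow W\;,\qquad (x,s)\longmapsto\varphi_s(x)\;.
$$
The restriction of $\Phi$ to $\partial D\times[0,1]$ presents $M$ as the mapping torus of $\varphi_1|_{\partial D}$.

If $\varphi_1(D)=D$, then $\varphi_1$ preserves the orientation of $\partial D$. So $M$ is a torus, and it bounds the image of $\Phi$, which is a solid torus.

If $\varphi_1(D)=D'$, then $\varphi_1$ reverses the orientation of $\partial D$. So $M$ is a Klein bottle, and the boundary of the $3$-chain $\Phi$ modulo $2$ is $M+D+D'=M+F$.
\end{proof}

\section{Ruled surfaces}\label{sec:ruled}

\begin{theo}\label{theo:degrees}
Let $\rho\colon X\to B$ be a ruling. A vector $d=(d_M)_M$ belongs to $A(X)$ if and only if $d_M=0$ for all $M\in T$ and $d_M=d_N$ for all $M,N\in K'$.
\end{theo}

\begin{proof}
Take $\pi\colon X\to Y$ as in Lemma~\ref{lem:min}. A component $M$ of $\xr$ is of one of three kinds.
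\begin{enumerate}
\item[(i)] \emph{$\pi(M)$ contains a node.} By Lemmas~\ref{lem:node} and~\ref{lem:blow}, $e_M\in A(X)$, the surface $M$ is a sphere or is nonorientable, and $\rho(M)$ is an arc. So $M\notin T\cup K'$.
\item[(ii)] \emph{$\pi(M)$ contains no node, and $M$ meets the exceptional locus.} By Lemmas~\ref{lem:blow} and~\ref{lem:key}, $e_M\in A(X)$ and $\chi(M)<\chi(\pi(M))=0$. So $M\notin T\cup K'$.
\item[(iii)] \emph{$\pi(M)$ contains no node, and $M$ misses the exceptional locus.} Then $M\to\pi(M)$ is a diffeomorphism, and $M\in T\cup K'$ by Lemma~\ref{lem:key}.
\end{enumerate}
Hence $T\cup K'$ is exactly the set of components of the third kind, and
\begin{equation}\label{eq:free}
e_M\in A(X)\quad\text{for all }M\notin T\cup K'\;.
\end{equation}

Any $L\in\pic(X_\cc)$ can be written as $\pi^*L'\otimes\oo(Z)$, with $L'\in\pic(Y_\cc)$ and $Z$ supported on the exceptional locus. This locus misses the members of $T\cup K'$ and a general fiber $F$. Evaluating $c_1(L')$ on the two relations of Lemma~\ref{lem:key} therefore gives
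\begin{equation}\label{eq:forced}
\deg_M L=\begin{cases}
0&\text{if }M\in T,\\
(L\cdot F)\bmod 2&\text{if }M\in K'.
\end{cases}
\end{equation}
So the stated conditions are necessary.

Conversely, suppose that $d$ satisfies them. Let $c\in\{0,1\}$ be its common value on $K'$, with $c=0$ if $K'$ is empty. By the Noether--Enriques theorem \cite[III.4]{Be}, $X_\cc$ is birational to $\pp^1_\cc\times B_\cc$ over $B_\cc$. So $\rho$ has a section $H$ over $\cc$, and $H\cdot F=1$. By \eqref{eq:forced}, the vector $d-\deg\oo(cH)$ vanishes on $T\cup K'$. By \eqref{eq:free} it lies in $A(X)$, and hence so does $d$.
\end{proof}

This also recovers the obstruction group $\Gamma(X)=H^2(\xr,\z)/A(X)$ computed in~\cite{Ma}.

\begin{cor}
For a real surface with a ruling, put $t=\#T$ and $k'=\#K'$. Then
$$
\Gamma(X)\cong\z^t\oplus(\zz)^{\max(k'-1,\,0)}\;.
$$
\end{cor}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
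By Theorem~\ref{theo:degrees}, condition (3) says that $\deg f\in A(X)$. By Proposition~\ref{prop:crit}, so do conditions (1) and (2).
\end{proof}

\end{document}
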